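\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reminder}[1]{\medskip\noindent\textbf{Reminder of #1.}\itshape}{\par\medskip}

\newcommand{\cc}{\mathsf{cc}}
\newcommand{\spc}{\mathsf{space}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Certify}{\mathsf{Certify}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}

\title{Depth-Robustness Implies Sustained Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

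\begin{abstract}
A directed acyclic graph (DAG) on $N$ nodes is $(e,d)$-depth robust if a path of $d$ nodes survives the deletion of any $e$ nodes. Depth-robustness forces a large cumulative pebbling cost $\cc(G)$, and it is the main tool for building data-independent memory-hard functions. A bound on $\cc(G)$, however, leaves room for an attacker who uses very little memory for a very long time. We determine how much memory depth-robustness forces: every parallel black pebbling of an $(e,d)$-depth robust DAG has more than $d/2$ consecutive rounds in which it holds more than $ed/(24N)$ pebbles. Both quantities are optimal up to constant factors. This answers a question of Alwen, Blocki and Pietrzak. It shows that the practical graph DRSample requires $\Omega(N/\log N)$ pebbles for $\Omega(N)$ rounds, which is the most possible for constant indegree. It also shows that a constant indegree DAG has near-quadratic cumulative cost if and only if it has near-linear sustained space.

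We then show that these guarantees can be verified efficiently. Blocki, Lee and Zhou proved that approximating $\cc(G)$ within any constant factor is Unique Games hard. We give an $\tilde O(N^{6/7})$-approximation algorithm for constant indegree DAGs. Whenever $\cc(G)\ge N^2/\polylog N$, it certifies that every pebbling holds $N/\polylog N$ pebbles for $N/\polylog N$ consecutive rounds.
\end{abstract}

\section{Introduction}
A computation with a fixed pattern of data dependencies is described by a directed acyclic graph (DAG) $G$, and the memory that it needs can be studied through the parallel black pebbling game on $G$. A pebble on a node means that the corresponding value is in memory. In one round the player may pebble any nodes whose parents all hold pebbles, and may discard any pebbles. A pebbling is a sequence of configurations $P_0=\emptyset,P_1,P_2,\ldots$ that follows these rules and reaches every sink.

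Three measures of the cost of a pebbling will concern us. The oldest is its \emph{space}, $\max_i|P_i|$. Alwen and Serbinenko~\cite{AS15} introduced the \emph{cumulative cost} $\sum_i|P_i|$, whose minimum $\cc(G)$ describes the cost per instance of evaluating many instances in parallel. Alwen, Blocki and Pietrzak~\cite{ABP18} introduced \emph{sustained space}, the number of rounds in which $|P_i|$ exceeds a given threshold. A lower bound on sustained space is the strongest of the three, since it implies the other two.

Blocki, Lee and Zhou~\cite{BLZ20} asked whether $\cc(G)$ can be estimated for a given graph, so that the graph can be checked before it is used to hash passwords. They showed that a constant factor approximation is Unique Games hard. This leaves two problems for anyone who wishes to check a graph. The first is whether any useful lower bound can be computed. The second is what such a bound would guarantee: a cumulative cost close to $N^2$ says nothing, on its face, against a pebbling that holds three pebbles for $N^2$ rounds. We address both problems:
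\begin{quote}
\emph{Must a graph that is expensive to pebble force every pebbling to hold many pebbles for a long time, and can this be verified efficiently?}
\end{quote}

\paragraph*{Sustained Space in Cryptography.}
A constant indegree DAG $G$ and a hash function define a data-independent memory-hard function (iMHF). In the parallel random oracle model, its memory requirements are governed by the pebblings of $G$~\cite{AS15,ABP18}. The cumulative cost is closely tied to a combinatorial property. A DAG is $(e,d)$-\emph{depth robust} if deleting any $e$ nodes leaves a path of $d$ nodes, and $(e,d)$-\emph{reducible} otherwise. An $(e,d)$-depth robust graph has $\cc(G)\ge ed$~\cite{ABP17}, and a sufficiently reducible graph has a cheap pebbling~\cite{AB16}. The practical construction DRSample~\cite{ABH17} is $(\Omega(N/\log N),\Omega(N))$-depth robust, and so has cumulative cost $\Omega(N^2/\log N)$.

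Much less is known about sustained space, and the concern about slow attacks with little memory is a real one. The data-dependent function scrypt has the largest possible cumulative cost~\cite{ACPRT17}, yet it can be evaluated while storing a constant number of values. Alwen, Blocki and Pietrzak~\cite{ABP18} built a graph that requires $\Omega(N/\log N)$ pebbles for $\Omega(N)$ rounds. They did so by attaching an extremely depth robust graph to the graph of Paul, Tarjan and Celoni~\cite{PTC77}, which supplies the space bound. They asked for a practical construction, and they asked whether depth-robustness alone is enough. Blocki et al.~\cite{BHK19} extended DRSample by a second layer and proved a conditional statement: a pebbling either holds $\Omega(N/\log N)$ pebbles for $\Omega(N)$ rounds or has cumulative cost $\omega(N^2)$.

\subsection{Our Contributions}
Our main result is that depth-robustness alone is enough. It makes no assumption about the indegree of the graph or the running time of the pebbling.

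\begin{theorem}\label{thm:intro}
Every parallel pebbling of an $(e,d)$-depth robust DAG on $N$ nodes has more than $d/2$ consecutive rounds in which it holds more than $ed/(24N)$ pebbles. (See Theorem~\ref{thm:main}.)
\end{theorem}

For all $e,d\le N/4$, both quantities are optimal up to constant factors (Lemma~\ref{lem:tight}). The theorem turns known depth-robustness bounds into sustained space bounds (Corollary~\ref{cor:graphs}). In particular, DRSample, without any modification, requires $\Omega(N/\log N)$ pebbles for $\Omega(N)$ consecutive rounds. No constant indegree graph requires asymptotically more pebbles~\cite{HPV77}. For Argon2i we obtain $\tilde\Omega(N^{2/3})$ pebbles for $\tilde\Omega(N)$ rounds.

The theorem also shows that the behavior of scrypt cannot occur for an iMHF. If a constant indegree DAG has $\cc(G)\ge N^2/K$, then every pebbling holds $\Omega(N/K^3)$ pebbles for $\Omega(N/K^2)$ consecutive rounds (Corollary~\ref{cor:cc}). Thus near-maximal cumulative cost, near-maximal depth-robustness and near-maximal sustained space are the same property, up to polylogarithmic factors. In the other direction, if $G$ can be pebbled with $S$ pebbles, even in exponential time, then $\cc(G)=O(N^{5/3}S^{1/3})$.

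Our second result is on the algorithmic side of the question in~\cite{BLZ20}. Since $N\le\cc(G)\le N^2$, an approximation ratio of $N$ is trivial. To our knowledge no ratio $N^{1-\Omega(1)}$ has appeared in the literature.

\begin{theorem}\label{thm:introalg}
For constant indegree DAGs, $\cc(G)$ can be approximated within a factor $\tilde O(N^{6/7})$ in polynomial time. If $\cc(G)\ge N^2/\polylog N$, the algorithm certifies that every pebbling holds $N/\polylog N$ pebbles for $N/\polylog N$ consecutive rounds. (See Theorem~\ref{thm:approx}.)
\end{theorem}

We do not claim that the exponents in Corollary~\ref{cor:cc} and Theorem~\ref{thm:introalg} are optimal. Our bounds for DRSample and Argon2i are asymptotic, and they do not decide which of the two is better at practical sizes.

\subsection{Technical Ingredients}
The bound $\cc(G)\ge ed$ of~\cite{ABP17} is proved by taking the union of every $d$th configuration of a pebbling. This union is a depth-reducing set, but it is useless when the pebbling is very long. We also build a depth-reducing set as a union of small sets, but the number of sets does not depend on the length of the pebbling. Two ingredients make this possible, and a third gives the algorithm.

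\subsubsection{Technical Ingredient 1: Nested Intervals}
Give each node $u$ a \emph{level} $h(u)$. Think of it as a promise that an unpebbled path of $h(u)$ nodes leads to $u$, through nodes whose own levels are high enough. A configuration \emph{blocks} $u$ if it breaks this promise. Take a node of high level, the first round in which it is pebbled, and the last earlier round in which its promise held. Between these two rounds the node is always blocked. Moreover, the previous node on the promised path must be pebbled in this interval, so we may repeat the argument inside it. A node of level $r$ therefore yields an interval throughout which $r$ different nodes are blocked. If small sets block few nodes, all configurations in this interval are large.

\paragraph*{Challenges of Choosing the Levels.}
We need levels that are high, but that no small set can break at many nodes. The depth of a node will not do, since one deletion may lower the depth of almost every node. One could delete a harmful set, lower the levels accordingly, and repeat. But the same node may be lowered many times, and each time costs new deletions.

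\subsubsection{Technical Ingredient 2: Levels from a Fixed Point}
We choose the levels and the harmful sets simultaneously. Given a distribution $\mu$ on small sets, we process the nodes in topological order and give each the level at which its promise fails with probability about $p$. A set drawn from $\mu$ then blocks about $pN$ nodes on average. Brouwer's theorem provides a distribution for which \emph{no} small set does better than this average. By the first ingredient, a pebbling with few pebbles then forces all levels down to about $pN$. On the other hand, the union of about $1/p$ samples from $\mu$ breaks the promises of half of the nodes, and after this union is deleted a path can visit only $pN$ of those nodes. We treat the other half recursively, and the costs form a geometric series.

\subsubsection{Technical Ingredient 3: Robust Paths}
The fixed point argument is not efficient, so the algorithm proceeds differently. It takes a long path and uses a linear program to test whether few deletions can prevent every path from visiting most of it. If they cannot, the main theorem applies to the nodes of this path. Otherwise, rounding the linear program gives a small set that disconnects many nearby pairs of nodes. We delete this set and start again. A potential that gives weight $1/(v-u)$ to each connected pair $u<v$ bounds the total number of deletions.

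\section{Related Work}
Nordstr\"om~\cite{Nor13} surveys the classical theory of pebbling. Every constant indegree DAG can be pebbled with $O(N/\log N)$ pebbles~\cite{HPV77}, and this is tight~\cite{PTC77}. Looking at the last round in which some path is unpebbled is an idea of Cook~\cite{Coo74}, and nested time intervals are central to~\cite{PTC77}. Those proofs are tailored to particular graphs. The levels in our argument take the place of that special structure.

\paragraph*{Depth-Robustness and Sustained Space.}
Depth robust graphs were introduced by Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS75}. The work closest to Theorem~\ref{thm:intro} is~\cite{ABP18}, where extreme depth-robustness is used to show that an interval with many pebbles lasts for many rounds. Blocki and Holman~\cite{BH22,BH25} prove trade-offs between sustained space and cumulative cost for data-dependent functions. Our results concern static graphs. They transfer to the associated iMHFs through the reduction of~\cite{ABP18}, which applies to attackers that make a bounded number of oracle queries.

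\paragraph*{Approximation.}
Computing $\cc(G)$ exactly is NP-hard~\cite{BZ18}. The hardness of approximation in~\cite{BLZ20} builds on Svensson's result for deleting nodes to reduce depth~\cite{Sve12}. A proof of the Unique Games Conjecture has recently been announced~\cite{OAI26}; we do not use it. Our rounding procedure combines threshold cuts, as used for multicommodity flows~\cite{LR99}, with the doubling argument that~\cite{EGS75} use to connect the good nodes of their graph.

\section{Preliminaries}
Throughout, $G=(V,E)$ is a DAG whose nodes are $1,\ldots,N$ in topological order. For $X\subseteq V$, the graph $G-X$ is obtained by deleting the nodes of $X$. We write $v\prec_X u$ if $v\ne u$ and $G-X$ contains a path from $v$ to $u$. We write $\depth(u,G-X)$ for the largest number of nodes on a path of $G-X$ that ends at $u$, which is $0$ if $u\in X$. Its maximum over $u$ is $\depth(G-X)$. The notation $\tilde O,\tilde\Omega$ hides factors polylogarithmic in $N$.

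\begin{definition}[Depth-Robustness]
Let $U\subseteq V$, let $e>0$ be real and let $d\ge1$ be an integer. We say that $G$ is \emph{$(e,d)$-depth robust on $U$} if, for every $X\subseteq V$ with $|X|\le e$, some path of $G-X$ contains at least $d$ nodes of $U$. When $U=V$ we omit it, and we call $G$ \emph{$(e,d)$-reducible} if it is not $(e,d)$-depth robust.
\end{definition}

\paragraph*{Graph Pebbling.}
A \emph{pebbling} is a finite sequence $P=(P_0,P_1,\ldots)$ of subsets of $V$ such that $P_0=\emptyset$, the parents of every node of $P_i\setminus P_{i-1}$ lie in $P_{i-1}$, and every sink lies in some $P_i$. Its cumulative cost is $\cc(P)=\sum_i|P_i|$. We write $\cc(G)$ for the least cumulative cost of a pebbling, and $\spc(G)$ for the least value of $\max_i|P_i|$.

\begin{definition}[Sustained Space]
A DAG is \emph{$(s,\tau)$-sustained} if each of its pebblings has at least $\tau$ consecutive rounds $i$ with $|P_i|>s$.
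\end{definition}

If $G$ is $(s,\tau)$-sustained and $\tau>0$, then $\spc(G)>s$ and $\cc(G)\ge s\tau$. Given a pebbling, let $\nxt(u,a)$ be the first round after round $a$ in which $u$ holds a pebble, if there is one.

\begin{fact}\label{fact:order}
Let $w_1,\ldots,w_\ell$ be a path in $G-P_a$, and suppose that $\nxt(w_\ell,a)$ exists. Then all $\nxt(w_j,a)$ exist, and $a<\nxt(w_1,a)<\cdots<\nxt(w_\ell,a)$.
\end{fact}
\begin{proof}
If $b=\nxt(w_{j+1},a)$, then $w_{j+1}\in P_b\setminus P_{b-1}$, so $w_j\in P_{b-1}$. Since $w_j\notin P_a$, we have $b-1>a$.
\end{proof}

Taking $a=0$ shows that every node is pebbled at some point. The published results that we use are collected in Appendix~\ref{app:useful}. Theorem~\ref{thm:intro} depends on none of them.

\section{Reduction}\label{sec:reduction}
In this section we turn a pebbling that does not sustain many pebbles into a small depth-reducing set. Fix an integer $t\ge0$, and put $\eta=1/(N+1)$.

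\subsection{Levels and Values}
Let $U\subseteq V$. A \emph{level function} on $U$ is a map $h:U\to[0,\infty)$.

\begin{definition}[Value]\label{def:value}
For $u\in U$ and $X\subseteq V$, the \emph{value} $f_h(u,X)$ is defined in topological order. If $\depth(u,G-X)\le t$, then $f_h(u,X)=0$. Otherwise
\[
f_h(u,X)=1+\max_{v\in U:\ v\prec_X u}\ \min\{h(v),f_h(v,X)\},
\]
where an empty maximum is $0$. We say that $X$ \emph{covers} $u$ if $f_h(u,X)<h(u)$, and that $X$ \emph{blocks} $u$ if $f_h(u,X)<h(u)-\eta$.
\end{definition}

Two properties follow by induction along the topological order.
\begin{enumerate}
\item[(V1)] The value $f_h(u,X)$ depends only on the levels of nodes that precede $u$, and it is a continuous function of them.
\item[(V2)] If $X\subseteq Y$, then $f_h(u,Y)\le f_h(u,X)$. In particular, if $X$ covers $u$, then so does $Y$.
\end{enumerate}

The following lemma is our only use of the rules of the game.

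\begin{lemma}\label{lem:nest}
Let $h$ be a level function on $U$, let $1\le r\le N$ be an integer, and suppose that some $u\in U$ has $\min\{h(u),f_h(u,\emptyset)\}\ge r$. Then every pebbling of $G$ has $t+1$ consecutive rounds $i$ in each of which $P_i$ blocks at least $r$ nodes of $U$.
\end{lemma}
\begin{proof}
For $1\le k\le r$ put $\gamma_k=r-(k-1)(1+\eta)$. Since $k\eta<1$,
\begin{equation}\label{eq:gamma}
\gamma_k-\eta>r-k.
\end{equation}
We construct nodes $u_1,\ldots,u_r\in U$ and rounds $a_0\le a_1\le\cdots\le a_r<b_r<\cdots<b_1$. At the start of step $k$ we have a node $u_k$ and a round $a_{k-1}$ such that $b_k:=\nxt(u_k,a_{k-1})$ exists and
\begin{equation}\label{eq:inv}
\min\{h(u_k),f_h(u_k,P_{a_{k-1}})\}\ge\gamma_k.
\end{equation}
For $k=1$ take $u_1=u$ and $a_0=0$.

Let $a_k$ be the last round in $[a_{k-1},b_k]$ with $f_h(u_k,P_{a_k})\ge\gamma_k-\eta$. Such a round exists by~\eqref{eq:inv}. Since $u_k\in P_{b_k}$, we have $f_h(u_k,P_{b_k})=0$, so $a_k<b_k$ by~\eqref{eq:gamma}. Hence $\nxt(u_k,a_k)=b_k$. For every round $i\in(a_k,b_k]$,
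\[
f_h(u_k,P_i)<\gamma_k-\eta\le h(u_k)-\eta,
\]
so $P_i$ blocks $u_k$.

Suppose that $k<r$. Then $f_h(u_k,P_{a_k})\ge\gamma_k-\eta>1$ by~\eqref{eq:gamma}. By Definition~\ref{def:value}, there is a node $u_{k+1}\in U$ with $u_{k+1}\prec_{P_{a_k}}u_k$ and
\[
\min\{h(u_{k+1}),f_h(u_{k+1},P_{a_k})\}\ge\gamma_k-\eta-1=\gamma_{k+1}.
\]
By Fact~\ref{fact:order}, $b_{k+1}=\nxt(u_{k+1},a_k)$ exists and is less than $b_k$. This completes step $k$.

The nodes $u_1,\ldots,u_r$ are distinct, because each precedes the one chosen before it. The intervals $(a_k,b_k]$ are nested, so all $r$ nodes are blocked in every round of $(a_r,b_r]$. Finally $f_h(u_r,P_{a_r})>0$, so $G-P_{a_r}$ contains a path of $t+1$ nodes that ends at $u_r$. Fact~\ref{fact:order} gives $b_r-a_r\ge t+1$.
\end{proof}

\subsection{Choosing the Levels}
We next find levels at which every node is covered fairly often by a random small set, while no small set blocks many nodes. The map to which we apply Brouwer's theorem is the one from Nash's proof that equilibria exist~\cite{Nas51}.

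\begin{lemma}\label{lem:levels}
Let $U\subseteq V$, $s\ge0$ and $0<p<1$, and let $\cX$ be the family of all sets of at most $s$ nodes. There are a level function $h$ on $U$ and a probability distribution $\mu$ on $\cX$ such that
\begin{enumerate}
\item[(a)] every $X\in\cX$ blocks at most $p|U|$ nodes of $U$, and
\item[(b)] for every $u\in U$, a set drawn from $\mu$ covers $u$ with probability at least $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\delta>0$ so small that $p|U|(1+\delta/\eta)<\lfloor p|U|\rfloor+1$. Let $\sigma(z)=0$ for $z\le0$ and $\sigma(z)=z/(z+\delta)$ for $z>0$.

For any distribution $\mu$ on $\cX$ we define a level function $h_\mu$ in topological order. When we reach $u$, the values $f_{h_\mu}(u,X)$ are already determined, by (V1). The function
\[
F_{u,\mu}(y)=\sum_{X\in\cX}\mu(X)\,\sigma\bigl(y-f_{h_\mu}(u,X)\bigr)
\]
is continuous. It vanishes up to some point $y_0\ge0$, increases strictly after $y_0$, and tends to $1$. So there is a unique $y$ with $F_{u,\mu}(y)=p$, and we let $h_\mu(u)$ be this $y$.

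The level $h_\mu(u)$ is a continuous function of $\mu$. Indeed, assume this for the nodes that precede $u$. By (V1), $F_{u,\mu}(y)$ is then continuous in $\mu$ for each fixed $y$. For every $\xi>0$ we have
\[
F_{u,\mu}(h_\mu(u)-\xi)<p<F_{u,\mu}(h_\mu(u)+\xi).
\]
These strict inequalities persist when $F_{u,\mu}$ is replaced by $F_{u,\nu}$ with $\nu$ close to $\mu$, and then $|h_\nu(u)-h_\mu(u)|<\xi$.

For $X\in\cX$ define the continuous function
\[
\pi_X(\mu)=\sum_{u\in U}\sigma\bigl(h_\mu(u)-f_{h_\mu}(u,X)\bigr).
\]
By the definition of $h_\mu$,
\begin{equation}\label{eq:avg}
\sum_{X\in\cX}\mu(X)\,\pi_X(\mu)=p|U|\qquad\text{for every }\mu.
\end{equation}
Put $\Delta_X(\mu)=\max\{0,\pi_X(\mu)-p|U|\}$ and $\Delta(\mu)=\sum_X\Delta_X(\mu)$. The map that sends $\mu$ to the distribution
\[
X\longmapsto\frac{\mu(X)+\Delta_X(\mu)}{1+\Delta(\mu)}
\]
is a continuous map from a simplex to itself. By Brouwer's theorem it has a fixed point $\mu$, which satisfies $\Delta_X(\mu)=\mu(X)\Delta(\mu)$ for all $X$. If $\Delta(\mu)>0$, then $\pi_X(\mu)>p|U|$ whenever $\mu(X)>0$, which contradicts~\eqref{eq:avg}. So $\pi_X(\mu)\le p|U|$ for every $X\in\cX$.

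Take this $\mu$ and $h=h_\mu$. A node blocked by $X$ contributes at least $\eta/(\eta+\delta)$ to $\pi_X(\mu)$. So $X$ blocks at most $p|U|(1+\delta/\eta)$ nodes, and (a) follows from the choice of $\delta$. For (b), note that $\sigma(h(u)-f_h(u,X))$ has mean $p$, is at most $1$, and vanishes unless $X$ covers $u$.
\end{proof}

\subsection{Reducing the Depth}
Combining the two lemmas, we can deal with half of the nodes of $U$ at once.

\begin{lemma}\label{lem:halve}
Let $s\ge0$, and suppose that $G$ is not $(s,t+1)$-sustained. For every $U\subseteq V$ and every real $x>0$ there are sets $Y\subseteq V$ and $C\subseteq U$ with $|Y|\le xs$ and $|C|\ge|U|/2$ such that every path of $G-Y$ contains at most $|U|/x$ nodes of $C$ after its first $t$ nodes.
\end{lemma}
\begin{proof}
If $x<1$, take $Y=\emptyset$ and $C=U$. Otherwise let $m=\lfloor x\rfloor$ and $p=1/(m+1)<1/x$, and take $h$ and $\mu$ from Lemma~\ref{lem:levels}. Let $Y$ be the union of $m$ independent samples from $\mu$, and let $C$ be the set of nodes that $Y$ covers. By (V2) and Lemma~\ref{lem:levels}(b), each node of $U$ lies outside $C$ with probability at most $(1-p)^m\le1/2$. Fix an outcome with $|C|\ge|U|/2$. Clearly $|Y|\le xs$.

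Consider a path of $G-Y$, and let $v_1,\ldots,v_r$ be its nodes in $C$ after the first $t$ nodes, in order. We may assume $r\ge1$. Each $v_j$ has $\depth(v_j,G-Y)>t$ and $f_h(v_j,Y)<h(v_j)$. So $f_h(v_1,Y)\ge1$, and
\[
f_h(v_{j+1},Y)\ge1+\min\{h(v_j),f_h(v_j,Y)\}=1+f_h(v_j,Y).
\]
Hence $f_h(v_r,Y)\ge r$. It follows that $h(v_r)\ge r$ and, by (V2), that $f_h(v_r,\emptyset)\ge r$.

Take a pebbling that does not have $t+1$ consecutive rounds with more than $s$ pebbles. By Lemma~\ref{lem:nest}, it has $t+1$ consecutive configurations that each block at least $r$ nodes. One of them has at most $s$ pebbles. Lemma~\ref{lem:levels}(a) now gives $r\le p|U|\le|U|/x$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be $(e,d)$-depth robust on $U$, and let $0\le t<d$ be an integer. Then $G$ is
\[
\left(\frac{e(d-t)}{12\,|U|},\ t+1\right)\text{-sustained}.
\]
\end{theorem}
\begin{proof}
Let $n=|U|$ and $s=e(d-t)/(12n)$, and suppose that $G$ is not $(s,t+1)$-sustained. Put
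\[
\alpha=\sum_{j\ge0}2^{-j/2}=2+\sqrt2,\qquad x=\frac{e}{\alpha s},\qquad U_0=U.
\]
For $j=0,1,\ldots$, apply Lemma~\ref{lem:halve} to $U_j$ with parameter $x2^{-j/2}$ to obtain $Y_j$ and $C_j$, and set $U_{j+1}=U_j\setminus C_j$. Since $|U_j|\le n2^{-j}$, we reach the empty set after finitely many steps, and the sets $C_j$ partition $U$.

The set $Y=\bigcup_jY_j$ has size at most $\alpha xs=e$. A path of $G-Y$ is a path of every $G-Y_j$, so the number of nodes of $U$ that it contains is at most
\[
t+\sum_{j\ge0}\frac{n2^{-j}}{x2^{-j/2}}=t+\frac{\alpha n}{x}=t+\frac{\alpha^2}{12}(d-t).
\]
This is less than $d$, because $\alpha^2=6+4\sqrt2<12$. This contradicts depth-robustness.
\end{proof}

Theorem~\ref{thm:intro} is the case $U=V$ and $t=\lfloor d/2\rfloor$. The case $t=0$ gives $\spc(G)>ed/(12N)$. The next lemma, proved in Appendix~\ref{app:missing}, shows that neither the number of pebbles nor the number of rounds can be improved by more than a constant factor.

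\begin{lemma}\label{lem:tight}
For all integers $1\le e,d\le N/4$ there is an $(e,d)$-depth robust DAG on $N$ nodes that has a pebbling with at most $8ed/N+1$ pebbles in every round, and also a pebbling with $4d$ rounds.
\end{lemma}

\section{Finding a Robust Path}\label{sec:alg}
We now look efficiently for either a depth-reducing set or a set $U$ to which Theorem~\ref{thm:main} applies. Fix a rational $0<e\le N$ and an integer $2\le d\le N$, and put
\[
L=\lceil\log_2N\rceil+1,\qquad\beta=\frac1{100L},\qquad s=\frac{\beta^3}{32L^2}\cdot\frac{ed^2}{N^2}=\Theta\!\left(\frac{ed^2}{N^2\log^5N}\right).
\]
Since $\sum_{k=1}^N1/k\le L$, the potential
\[
\Phi(X)=\sum_{u\prec_Xv}\frac1{v-u}
\]
lies between $0$ and $NL$. It does not increase when $X$ grows.

Let $T=(v_1,\ldots,v_d)$ be a path in $G-X$. For nonnegative lengths $x(u)$ on the nodes of $G-X$, let $\dist_x(u,v)$ be the least total length of a path from $u$ to $v$ in $G-X$, counting both endpoints. Define
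\[
\mathsf{LP}(X,T)=\max\Bigl\{\ \sum_{1\le i<j\le d}\frac{\min\{1,\dist_x(v_i,v_j)\}}{j-i}\ :\ x\ge0,\ \sum_ux(u)\le s\Bigr\}.
\]
With the usual variables for distance labels, this is a linear program of polynomial size.

\begin{mdframed}
\begin{center}Procedure $\Certify(G,e,d)$\end{center}
\noindent\underline{Input}: A DAG $G$ and parameters $e,d$. Initially $X=\emptyset$.
\begin{enumerate}
\item If $\depth(G-X)<d$, return $X$.
\item Find a path $T$ of $d$ nodes in $G-X$. If $\mathsf{LP}(X,T)<d/8$, return $T$.
\item Find a set $Y$ as in Lemma~\ref{lem:round}, replace $X$ by $X\cup Y$, and go to Step 1.
\end{enumerate}
\noindent\underline{Output}: A depth-reducing set $X$ or a robust path $T$.
\end{mdframed}

\begin{lemma}\label{lem:lp}
If $\mathsf{LP}(X,T)<d/8$, then $G$ is $(s,\lceil d/2\rceil)$-depth robust on the nodes of $T$.
\end{lemma}
\begin{proof}
Let $Z$ be a set of at most $s$ nodes. Call indices $i<j$ \emph{separated} if $G-(X\cup Z)$ has no path from $v_i$ to $v_j$. Let $\omega(i)$ be the sum of $1/|j-i|$ over all $j$ separated from $i$, on either side. Taking $x$ to be the indicator of $Z\setminus X$ shows that $\sum_i\omega(i)\le2\,\mathsf{LP}(X,T)<d/4$. So more than $d/2$ indices, and hence at least two, have $\omega(i)<1/2$.

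If $i<j$ are separated, then every index strictly between them is separated from $i$ or from $j$. Thus $\omega(i)+\omega(j)\ge(j-i+1)/(j-i)>1$. So no two indices with $\omega<1/2$ are separated. Joining each of them to the next gives a path in $G-Z$ through all the corresponding nodes.
\end{proof}

The rounding step is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:round}
If $\mathsf{LP}(X,T)\ge d/8$, then one can find in polynomial time a nonempty set $Y\subseteq V\setminus X$ with $\Phi(X)-\Phi(X\cup Y)\ge(NL/e)\,|Y|$.
\end{lemma}

\begin{theorem}\label{thm:certify}
The procedure $\Certify(G,e,d)$ runs in polynomial time. If it returns a set $X$, then $|X|\le e$ and $\depth(G-X)<d$. If it returns a path, then $G$ is $(s/48,\,d/4)$-sustained.
\end{theorem}
\begin{proof}
Step 3 enlarges $X$, so it is executed at most $N$ times. By Lemma~\ref{lem:round} we always have $(NL/e)|X|\le\Phi(\emptyset)-\Phi(X)\le NL$, so $|X|\le e$. If a path $T$ is returned, apply Lemma~\ref{lem:lp}, and then Theorem~\ref{thm:main} with $U=T$ and $t=\lfloor d/4\rfloor$. Here $|U|=d$ and $\lceil d/2\rceil-t\ge d/4$.
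\end{proof}

\section{Putting the Pieces Together}
We first apply Theorem~\ref{thm:intro} to the graphs listed in Theorem~\ref{thm:known}.

\begin{corollary}\label{cor:graphs}
The following hold for graphs on $N$ nodes, with high probability in the first two cases.
\begin{enumerate}
\item DRSample is $(\Omega(N/\log N),\Omega(N))$-sustained.
\item The Argon2i graph is $(\tilde\Omega(N^{2/3}),\tilde\Omega(N))$-sustained.
\item The graph of Erd\H{o}s, Graham and Szemer\'edi is $(\Omega(N),\Omega(N))$-sustained.
\end{enumerate}
\end{corollary}

By Theorem~\ref{thm:hpv}, the number of pebbles in the first item is optimal among all constant indegree graphs. The number of rounds is optimal too, since every DAG can be pebbled in $N$ rounds.

For the remaining results we use the attack of Alwen and Blocki. Apply Theorem~\ref{thm:ab} with $g=\lceil\eps N\rceil$. It gives a constant $c\ge1$, depending only on the indegree, such that for all $0<\eps\le1$,
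\begin{equation}\label{eq:ab}
G\text{ is }(\eps N,\lceil\eps^2N\rceil)\text{-reducible}\quad\Longrightarrow\quad\cc(G)\le c\,\eps N^2.
\end{equation}
(When $\eps^2N<1$, the hypothesis would require deleting every node, so it is false.)

\begin{corollary}\label{cor:cc}
Let $G$ be a constant indegree DAG with $\cc(G)=N^2/K$. Then $G$ is $(\Omega(N/K^3),\Omega(N/K^2))$-sustained. In particular, $\cc(G)=O\bigl(N^{5/3}\,\spc(G)^{1/3}\bigr)$.
\end{corollary}
\begin{proof}
We have $K\ge1$. Put $\eps=1/(2cK)$. By~\eqref{eq:ab}, $G$ is $(\eps N,\lceil\eps^2N\rceil)$-depth robust. By Theorem~\ref{thm:intro}, it is $(\eps^3N/24,\,\eps^2N/2)$-sustained. Thus $\spc(G)=\Omega(N/K^3)$, which rearranges to the last claim.
\end{proof}

Recall that an $(s,\tau)$-sustained graph has $\cc(G)\ge s\tau$. So for a family of constant indegree DAGs, the following are equivalent:
\begin{enumerate}
\item $\cc(G)\ge N^2/\polylog N$;
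\item $G$ is $(N/\polylog N,\,N/\polylog N)$-depth robust;
\item $G$ is $(N/\polylog N,\,N/\polylog N)$-sustained.
\end{enumerate}
Our last theorem shows that this property can be certified in polynomial time.

\begin{theorem}\label{thm:approx}
There is a polynomial time algorithm that, given a constant indegree DAG $G$, outputs a pebbling $P$ and a number $\Lambda$ with
\[
\Lambda\le\cc(G)\le\cc(P)=O\bigl(N^{12/7}\Lambda^{1/7}\log^{5/7}N\bigr).
\]
In particular, $\cc(P)=O(N^{6/7}\log^{5/7}N)\cdot\cc(G)$. Moreover, if $\cc(G)\ge N^2/K$ with $K=o(\sqrt N)$ and $N$ is large enough, the algorithm certifies that $G$ is $\bigl(\Omega(N/(K^5\log^5N)),\,\Omega(N/K^2)\bigr)$-sustained.
\end{theorem}
\begin{proof}
Run $\Certify(G,\eps N,\lceil\eps^2N\rceil)$ for $\eps=\frac12,\frac14,\ldots$ as long as $\eps^2N\ge2$, and stop at the first run that returns a path. Let $P$ be the pebbling given by Theorem~\ref{thm:ab} for the last set returned. If no set was returned, let $P$ pebble the nodes in order without discarding any.

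If no run returns a path, then $\cc(P)=O(N^{3/2})$ and we output $\Lambda=N$. Otherwise let $\eps$ be the parameter of the last run. Then $\cc(P)=O(\eps N^2)$. By Theorem~\ref{thm:certify}, $G$ is $(s',\tau)$-sustained with
\[
s'=\Omega(\eps^5N/\log^5N),\qquad\tau\ge\eps^2N/4.
\]
We output $\Lambda=s'\tau=\Omega(\eps^7N^2/\log^5N)$. In both cases the stated bound on $\cc(P)$ holds. The approximation ratio follows from $\Lambda\le\cc(G)$ and $\cc(G)\ge N$.

If $\cc(G)\ge N^2/K$ with $K=o(\sqrt N)$, the first case cannot occur for large $N$. In the second case, $N^2/K\le\cc(P)=O(\eps N^2)$ gives $\eps=\Omega(1/K)$.
\end{proof}

\appendix

\section{Useful Theorems}\label{app:useful}

\begin{theorem}[\cite{AB16}]\label{thm:ab}
Let $G$ be a DAG with $N$ nodes and constant indegree. Given a set $X$ with $|X|\le e$ and $\depth(G-X)<d$, and an integer $g$ with $d\le g\le N$, one can construct in polynomial time a pebbling of cumulative cost $O(eN+gN+N^2d/g)$.
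\end{theorem}

\begin{theorem}[\cite{HPV77}]\label{thm:hpv}
Every DAG $G$ with $N$ nodes and constant indegree has $\spc(G)=O(N/\log N)$.
\end{theorem}

\begin{theorem}\label{thm:known}
The following hold for graphs on $N$ nodes.
\begin{enumerate}
\item DRSample has indegree $2$ and is $(\Omega(N/\log N),\Omega(N))$-depth robust with high probability~\cite{ABH17}.
\item The Argon2i graph is $(\tilde\Omega(N^{2/3}),\tilde\Omega(N))$-depth robust with high probability. This is the case $e=\tilde\Theta(N^{2/3})$ of the $(e,\tilde\Omega(N^3/e^3))$ bound in~\cite{BZ17}.
\item The graph of~\cite{EGS75} has indegree $O(\log N)$ and is $(\Omega(N),\Omega(N))$-depth robust.
\end{enumerate}
\end{theorem}

\section{Missing Proofs}\label{app:missing}

\begin{reminder}{Lemma~\ref{lem:tight}}
For all integers $1\le e,d\le N/4$ there is an $(e,d)$-depth robust DAG on $N$ nodes that has a pebbling with at most $8ed/N+1$ pebbles in every round, and also a pebbling with $4d$ rounds.
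\end{reminder}
\begin{proof}
Let $w=\lfloor8ed/N\rfloor+1$. A \emph{band} has nodes $1,\ldots,4d$ and an edge $(u,v)$ whenever $0<v-u\le w$. Take $q=\lfloor N/(4d)\rfloor\ge N/(8d)$ disjoint bands, and add isolated nodes to reach $N$ nodes.

If at most $e$ nodes are deleted, some band loses at most $e/q\le8ed/N$ of them. This number is less than $w$ and at most $2d$, so the remaining nodes of that band form a path with at least $2d$ nodes. Hence the graph is $(e,d)$-depth robust.

A band can be pebbled in order while keeping only the last $w$ pebbles. Treating the components one after another uses at most $w$ pebbles. Treating them all at once takes $4d$ rounds.
\end{proof}

\begin{reminder}{Lemma~\ref{lem:round}}
If $\mathsf{LP}(X,T)\ge d/8$, then one can find in polynomial time a nonempty set $Y\subseteq V\setminus X$ with $\Phi(X)-\Phi(X\cup Y)\ge(NL/e)\,|Y|$.
\end{reminder}
\begin{proof}
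Let $x$ be an optimal solution, extended by $0$ on $X$, and put $\zeta=\beta/L$. Let $I_j=\{v_j,v_j+1,\ldots,v_{j+1}-1\}$ for $j<d$, and $I_d=\{v_d\}$. For an interval $J$ of indices let $I(J)=\bigcup_{j\in J}I_j$. Since the nodes are in topological order, a path between two nodes of $T$ with indices in $J$ stays inside $I(J)$.

\emph{Light indices.} Define
\[
W(J)=\beta d\left(\frac{|I(J)|}{N}+\frac{x(I(J))}{s}\right).
\]
This is additive over disjoint intervals, and its total is at most $2\beta d$. Call an index $i$ \emph{light} if $W(J)\le|J|$ for every interval $J$ that has $i$ as an endpoint. The left endpoints of violating intervals can be covered by disjoint violating intervals, chosen greedily from left to right, so there are at most $2\beta d$ of them. The same holds for right endpoints. Hence at most $4\beta d$ indices are not light.

\emph{Growing a ball.} Fix a light index $i$. Let $D(u)=\dist_x(v_i,u)$, and for $k\ge0$ let $J_k=[i,i+2^k-1]\cap[1,d]$. Lightness gives
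\begin{equation}\label{eq:light}
|I(J_k)|\le\frac{2^kN}{\beta d},\qquad x(I(J_k))\le\frac{2^ks}{\beta d}.
\end{equation}
In particular $D(v_i)=x(v_i)\le s/(\beta d)\le\zeta$. For $k\ge1$, call $j\in J_k\setminus J_{k-1}$ \emph{far} if $D(v_j)>(k+1)\zeta$. The index $i$ is not far.

Suppose that for some $k\ge1$ the set $B$ of far indices in $J_k\setminus J_{k-1}$ has size at least $2^k/8$, and take the least such $k$. Then $|J_{k-1}|=2^{k-1}$, and fewer than $2^k/8$ indices of $J_{k-1}$ are far. So the set $A$ of the other indices of $J_{k-1}$ has size at least $2^k/4$. We have $D(v_a)\le k\zeta$ for $a\in A$ and $D(v_b)>(k+1)\zeta$ for $b\in B$.

For $\theta\in[k\zeta,(k+1)\zeta]$ let
\[
Y_\theta=\{u\in I(J_k)\setminus X:\ D(u)-x(u)\le\theta<D(u)\}.
\]
On any path of $G-X$ from some $v_a$ with $a\in A$ to some $v_b$ with $b\in B$, the first node with $D>\theta$ belongs to $Y_\theta$. For uniformly random $\theta$, the expected size of $Y_\theta$ is at most $x(I(J_k))/\zeta$. Let $Y$ be a smallest set of nodes that meets all these paths, which we find by a minimum cut computation. It is nonempty, because $T$ contains such a path. By~\eqref{eq:light},
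\[
|Y|\le\frac{2^ks}{\beta d\zeta},\qquad
\Phi(X)-\Phi(X\cup Y)\ge\frac{|A|\,|B|}{|I(J_k)|}\ge\frac{2^k\beta d}{32N}.
\]
Therefore
\[
\frac{\Phi(X)-\Phi(X\cup Y)}{|Y|}\ge\frac{\beta^2d^2\zeta}{32Ns}=\frac{NL}{e},
\]
and $Y$ is the required set. The algorithm tries this for every light index $i$. It also tries the mirror image, which uses the distances $\dist_x(u,v_i)$ and the intervals that end at $i$.

\emph{Some attempt succeeds.} Suppose that none does. Let $i<j$ be light, and put $r=j-i+1$ and $k=\lceil\log_2r\rceil\le L-1$. The number of indices of $[i,j]$ that are far from $i$ is less than
\[
\sum_{k'=1}^k\frac{2^{k'}}8<\frac{2^k}4<\frac r2.
\]
So more than half of the indices $\ell\in[i,j]$ satisfy $\dist_x(v_i,v_\ell)\le L\zeta=\beta$. In the same way, more than half satisfy $\dist_x(v_\ell,v_j)\le\beta$. Some index satisfies both, so $\dist_x(v_i,v_j)\le2\beta$.

Pairs of light indices thus contribute at most $2\beta\cdot dL$ to the objective. The remaining pairs contribute at most $4\beta d\cdot2L$. Hence $\mathsf{LP}(X,T)\le10\beta dL=d/10$, a contradiction.
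\end{proof}

\end{document}
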